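\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Det}{Det}

\begin{document}

\title[Dirac and Schr\"odinger operators with $L^2$ potentials]{Dirac and Schr\"odinger operators in the plane with square integrable potentials}
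\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the massless Dirac operator in the plane has no singular continuous spectrum for any real scalar potential in the scale-invariant space $L^2$. The same holds for Schr\"odinger and massive Dirac operators at energies where the potential does not scatter backwards. The proof rests on a uniform resolvent estimate for the perturbed operator that goes beyond the Stein--Tomas exponent $3/2$ and fails for potentials in $L^q$, $q>2$. In the opposite direction, we show that fractional Schr\"odinger operators of every order other than two, in every dimension, can have embedded eigenvalues with real, smooth, compactly supported potentials.
\end{abstract}

\maketitle

\section{Introduction}

Uniform resolvent estimates are the standard way to control the spectrum of $H_0+V$ near the continuum when only an $L^q$ norm of $V$ is known. For $H_0=-\Delta$ and $d/2<q\leq(d+1)/2$, the inequality of Kenig, Ruiz and Sogge \cite{KRS} leads to bounds on complex eigenvalues \cite{Frank,FrankSabin}. For real $V$ it leads to the absence of singular continuous spectrum \cite{GS,IS}, and positive eigenvalues were excluded in \cite{KT}. Cuenin \cite{Cuenin} extended the eigenvalue bounds to Dirac and fractional Schr\"odinger operators. For the massless Dirac operator $\cD_0$ in the plane, the effective Hamiltonian of graphene, his estimate reads
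\begin{align}\label{BS}
\||V|^{1/2}(\cD_0-z)^{-1}|V|^{1/2}\|_{L^2\to L^2}\leq C(K)\|V\|_{L^2\cap L^{3/2}}
\end{align}
for nonreal $z$ in a compact set $K$.

Of the two norms in \eqref{BS}, only the first respects the scaling of $\cD_0$. The second comes from the Stein--Tomas theorem, and Knapp's example shows that it cannot be dropped. The exponent $(d+1)/2$ is a barrier for the spectrum as well. Above it, arbitrarily small potentials can create embedded eigenvalues \cite{IJ,FrankSimon,CueninEmb} and nonreal eigenvalues of unit size \cite{BC}. We know of no result in dimension $d\geq2$ that excludes singular continuous spectrum for all real potentials in some $L^q$ with $q>(d+1)/2$. The work on slowly decaying potentials in \cite{LNS} and in the survey \cite{Denisov} is concerned with the presence of absolutely continuous spectrum. Becker and Yang \cite{BY} have recently shown that even this can fail under Simon's weighted $L^2$ condition. For $\cD_0$ with radial potentials, see \cite{Schmidt}.

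Here we show that the barrier disappears for $\cD_0$ if the potential is electrostatic, that is, real and scalar. For every such $V\in L^2(\R^2)$ the operator $\cD_0+V$ has no singular continuous spectrum. If $\|V\|_2$ is below an absolute constant, then the spectrum is purely absolutely continuous and
\begin{align}\label{intro estimate}
\|(\cD_0+V-z)^{-1}f\|_8\leq C\big(|z|^{1/2}\|f\|_{8/7}+\|f\|_{8/5}\big),\qquad z\in\C\setminus\R .
\end{align}
The exponents $2$ and $8$ are both optimal for this estimate. For the Laplacian and the massive Dirac operator we find that a real $L^2$ potential can create singular continuous spectrum at wave number $k$ only through its Fourier transform near the circle of radius $2k$.

Since \eqref{BS} fails for $V\in L^2$, we do not expand in $V$. We use the balance of momentum instead. The force exerted by a real potential is $V$ times a quadratic expression in the wave, and the symbol of this expression vanishes for equal momenta. For $\cD_0$ it also vanishes for opposite momenta; this is the absence of backscattering known in physics \cite{ANS}. The force is therefore controlled by a bilinear $L^2$ norm. That norm is in turn controlled by the force, through the determinant of the stress tensor.

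The second half of this argument is a stationary form of the one-dimensional interaction Morawetz inequality of Planchon and Vega \cite{PV} and Colliander, Grillakis and Tzirakis \cite{CGT}; see Serre \cite{Serre} for determinants of tensors with integrable divergence. The use of frequency-localized bilinear bounds that are uniform under translations comes from Ifrim and Tataru \cite{IT}. The exponent $8$ also occurs for spectral clusters of Lipschitz metrics \cite{KST}.

Fractional Schr\"odinger operators are treated alongside Dirac operators in \cite{Cuenin}, but they behave differently on the continuum. By an independent and elementary construction we show that Kato's theorem \cite{Kato} on the absence of positive eigenvalues fails for all of them, even for $V\in C_0^\infty$. As far as we know this question was open. The earlier examples \cite{LS,CueninEmb} have long-range potentials, and the criteria of \cite{ILS} need more than decay.

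Section 2 contains the statements. Small potentials are treated in Section 3 and general ones in Section 4. Section 5 deals with complex potentials, optimality and the fractional case. Two elementary facts are proved in the appendix.

Notation: $\|\cdot\|_p$ is the $L^p$ norm, and $Y=L^{8/7}\cap L^{8/5}$. The pointwise inner product $\langle\cdot,\cdot\rangle$ is linear in the second entry. We set $a\wedge b=a_1b_2-a_2b_1$, and $(\Div M)_b=\sum_a\partial_aM_{ab}$ for a matrix field $M$. The Fourier multiplier with symbol $m$ is $m(D)$, where $D=-\I\nabla$. We write $a\lesssim b$ for $a\leq Cb$. A bump function is a real function in $C_0^\infty$.

\section{Main results}

\begin{assumption}\label{unperturbed}
The operator $H_0$ and the function $k(\lambda)$ are one of the following.
\begin{itemize}
\item $H_0=\cD_0=\sigma_1D_1+\sigma_2D_2$ on $L^2(\R^2;\C^2)$, and $k(\lambda)^2=\lambda^2$.
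\item $H_0=\cD_1=\cD_0+\sigma_3$, and $k(\lambda)^2=\lambda^2-1$.
\item $H_0=-\Delta$ on $L^2(\R^2)$, and $k(\lambda)^2=\lambda$.
\end{itemize}
Here $\sigma_j$ are the Pauli matrices. We fix an open set $I\subset\R$ on which $k(\lambda)^2>0$, and we take $k(\lambda)>0$.
\end{assumption}

\begin{assumption}\label{potential}
The potential $V\in L^2(\R^2)$ is real and scalar, and one of the following holds.
\begin{itemize}
\item[a)] $H_0=\cD_0$.
\item[b)] $\widehat V$ vanishes on the set $\{\xi:|\xi|=2k(\lambda)\text{ for some }\lambda\in I\}$.
\end{itemize}
\end{assumption}

In case a) one can take $I=\R\setminus\{0\}$. The perturbed operators are defined in Appendix A.

\begin{theorem}\label{main}
Suppose that Assumptions \ref{unperturbed} and \ref{potential} hold. Let $W\in L^{4/3}\cap L^2$ be a Hermitian matrix potential, possibly zero, and let $H=H_0+V+W$.
\begin{itemize}
\item[a)] The eigenvalues of $H$ in $I$ have finite multiplicity and do not accumulate in $I$.
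\item[b)] If $J\subset I$ is compact and contains no eigenvalue, then
\begin{align}\label{LAP}
\|(H-z)^{-1}f\|_8\leq C\|f\|_Y
\end{align}
for all $f\in C_0^\infty$, $\re z\in J$ and $0<|\im z|\leq1$.
\item[c)] $H$ has no singular continuous spectrum in $I$, and $I\subset\sigma_{\rm ac}(H)$.
\end{itemize}
In particular, $\sigma_{\rm sc}(\cD_0+V)=\emptyset$ and $\sigma_{\rm ac}(\cD_0+V)=\R$ for every real $V\in L^2(\R^2)$.
\end{theorem}

\begin{corollary}
Let $V\in L^2(\R^2)$ be real, with $\Delta^NV\in L^{4/3}$ for some integer $N\geq1$. Then $-\Delta+V$ and $\cD_1+V$ have no singular continuous spectrum.
\end{corollary}

\begin{proof}
Let $\varphi$ be a radial bump function supported in $|\xi|<\tau$ and equal to $1$ near the origin. Then $(1-\varphi(D))V\in L^{4/3}\cap L^2$, and $\varphi(D)V$ satisfies Assumption \ref{potential} b) with $I=\{2k>\tau\}$. Let $\tau\to0$.
\end{proof}

\begin{remark}
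Some condition like b) is needed for the Laplacian if one wants uniform bounds for small potentials, since the examples of \cite{IJ,FrankSimon} have the eigenvalue $1$ and arbitrarily small $L^2(\R^2)$ norm. Theorem \ref{optimal} shows that \eqref{LAP} fails for $\cD_0$ with potentials in $L^q$, $q>2$. We do not construct singular continuous spectrum in that range. Nor do we decide whether $\cD_0+V$ can have nonzero eigenvalues when $V\in L^2$ is large. The proof of Theorem \ref{main} is specific to two dimensions.
\end{remark}

\begin{theorem}\label{fractional}
Let $d\geq1$, $s>0$, $s\neq2$, and let $T(D)=(-\Delta)^{s/2}$ or $T(D)=(1-\Delta)^{s/2}-1$. For every $\lambda>0$ there is a real radial $V\in C_0^\infty(\R^d)$ such that $\lambda$ is an eigenvalue of $T(D)+V$. If $s<2$, one can take $V\leq0$.
\end{theorem}

\section{Uniform resolvent estimates for small potentials}

Throughout this section Assumptions \ref{unperturbed} and \ref{potential} hold and $J\subset I$ is compact. Constants depend only on $H_0$, $I$ and $J$.

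\begin{theorem}\label{small}
There is $\epsilon_0>0$ such that, if $\|V\|_2\leq\epsilon_0$, then
\begin{align*}
\|\psi\|_8\leq C\|(H_0+V-z)\psi\|_Y
\end{align*}
for all $\psi\in L^2\cap L^8$, $\re z\in J$ and $|\im z|\leq1$.
\end{theorem}

\begin{corollary}
There is an absolute constant $c>0$ such that \eqref{intro estimate} holds for all real $V$ with $\|V\|_2\leq c$ and all $f\in C_0^\infty$. For such $V$ the spectrum of $\cD_0+V$ is purely absolutely continuous.
\end{corollary}

\begin{proof}
The function $\psi=(\cD_0+V-z)^{-1}f$ is in $L^2\cap L^8$ by Appendix A. For $|\im z|\leq|\re z|$, rescale to $\re z=\pm1$, which preserves $\|V\|_2$, and apply Theorem \ref{small}. For $|\im z|\geq|\re z|$ the kernel of $(\cD_0-z)^{-1}$ is bounded by $C|x-y|^{-1}$. The Hardy--Littlewood--Sobolev inequality then gives $\|\psi\|_8\lesssim\|f\|_{8/5}+\|V\|_2\|\psi\|_8$. The last claim follows from Stone's formula \cite[Thm. XIII.19]{RS}.
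\end{proof}

We now set up the proof of Theorem \ref{small}. Let $\lambda\in J$, $k=k(\lambda)$ and $\|V\|_2\leq\epsilon\leq1$. Suppose that
\begin{align}\label{equation}
(H_0+V-\lambda)\psi=f,\qquad\psi\in L^2\cap L^8,\quad f\in L^{8/5}+L^2 .
\end{align}
Put $Q(\xi)=H_0(\xi)+\lambda$ for the Dirac operators and $Q(\xi)=1$ for the Laplacian. Then $Q(\xi)$ is Hermitian and $Q(\xi)(H_0(\xi)-\lambda)=|\xi|^2-k^2$.

Choose finitely many unit vectors $\omega_j$ and bump functions $\chi_j$ of $\xi/k$, supported in $|\xi-k\omega_j|\leq k/10$, whose sum $\chi$ equals $1$ near the circle $|\xi|=k$. Set
\begin{align*}
v_j=\chi_j(D)\psi,\qquad\psi^\flat=\sum_jv_j,\qquad Q_j=(\chi_jQ)(D).
\end{align*}
Then
\begin{align}\label{Helmholtz}
(\Delta+k^2)v_j=Q_j(V\psi)-Q_jf .
\end{align}
A unit vector $\nu$ is called admissible for $j$ if $|\nu\cdot\omega_j|\geq1/\sqrt2$. Any two indices have a common admissible vector. We measure the solution by
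\begin{align*}
\cM&=\sup_{j,\nu,t}\int_{x\cdot\nu=t}\big(|v_j|^2+|\nabla v_j|^2\big),\\
\cB&=\max_j\|\nabla|v_j|^2\|_2+\sup_{p,p',h}\|\nabla p\wedge\nabla p'(\cdot+h)\|_2,\\
\cN&=\cM+\cB+\|\psi\|_8^2 .
\end{align*}
Here $\nu$ is admissible for $j$, $t\in\R$, $h\in\R^2$, and $p,p'$ run over the real and imaginary parts of the components of all the $v_j$. We measure the source by
\begin{align*}
[f]=\sup_h\int|f(x)||\psi(x+h)|\rd x,\qquad\cE=[f]+\|f\|_{L^{8/5}+L^2}^2 .
\end{align*}
All these quantities are finite. For Schwartz functions $\kappa_1,\kappa_2$ we have
\begin{align}\label{pairing}
\big\||\kappa_1*f|\,|\kappa_2*\psi|\big\|_1\lesssim[f].
\end{align}

Let $g=f-V\psi=(H_0-\lambda)\psi$. The function $\psi-\psi^\flat$ is obtained from $g$ by the multiplier $(1-\chi)Q/(|\xi|^2-k^2)$. This is a smooth symbol of order $-1$, so its kernel is $O(|x|^{-1}\langle x\rangle^{-3})$, see \cite[Prop. VI.4.1]{Stein}. The inequalities of Young and Hardy--Littlewood--Sobolev give
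\begin{align}\label{elliptic}
\|\psi-\psi^\flat\|_{L^2\cap L^8}^2\lesssim\|g\|_{L^{8/5}+L^2}^2\lesssim\epsilon^2\cN+\cE .
\end{align}

In case a) of Assumption \ref{potential} let $\beta=0$. In case b) let $\beta$ be a radial bump function that equals $1$ on the circles $|\xi|=2k(\lambda)$, $\lambda\in J$, and is supported in the open set described there.

\begin{lemma}\label{null}
Let $A=(aQ)(D)$, where $a$ is a scalar bump function. Then
\begin{align*}
\|(1-\beta(D))\im\langle\psi,A\psi\rangle\|_2\leq C(a)(\cN+\cE).
\end{align*}
\end{lemma}

\begin{proof}
Let $P=Q/(2\lambda)$ in case a) and $P=1$ in case b), and put $u=P(D)\psi^\flat$. In case a) we have $\psi^\flat-u=-(2\lambda)^{-1}\chi(D)g$. In both cases, \eqref{elliptic} and \eqref{Helmholtz} therefore give
\begin{align}\label{offshell}
\big(\|\psi-u\|_{8/3}+\|(\Delta+k^2)\psi^\flat\|_{8/3}\big)\|\psi\|_8\lesssim\cN+\cE .
\end{align}
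Since $\langle\psi,A\psi\rangle-\langle u,Au\rangle=\langle\psi-u,A\psi\rangle+\langle u,A(\psi-u)\rangle$, H\"older's inequality allows us to replace $\psi$ by $u$.

The function $2\I(1-\beta(D))\im\langle u,Au\rangle$ is a constant multiple of
\begin{align}\label{bilinear}
\iint\e^{\I x\cdot(\xi-\eta)}\big\langle\widehat{\psi^\flat}(\eta),m(\xi,\eta)\widehat{\psi^\flat}(\xi)\big\rangle\rd\xi\rd\eta,
\end{align}
where
\begin{align*}
m(\xi,\eta)=(1-\beta(\xi-\eta))\,P(\eta)\big(a(\xi)Q(\xi)-a(\eta)Q(\eta)\big)P(\xi).
\end{align*}
We may cut $m$ off to a compact set. We claim that $m$ vanishes on
\begin{align*}
\Sigma=\{(\xi,\eta):|\xi|=|\eta|=k,\ \xi\wedge\eta=0\}.
\end{align*}
This is clear for $\eta=\xi$. For $\eta=-\xi$ it follows from $\beta(2\xi)=1$ in case b), and from $Q(-\xi)Q(\xi)=\lambda^2-|\xi|^2=0$ in case a).

The three functions $|\xi|^2-k^2$, $|\eta|^2-k^2$ and $\xi\wedge\eta$ have independent differentials on $\Sigma$. By Taylor's formula and a partition of unity,
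\begin{align*}
m=(\xi\wedge\eta)\,m_0+(|\xi|^2-k^2)\,m_1+(|\eta|^2-k^2)\,m_2,\qquad m_l\in C_0^\infty(\R^4).
\end{align*}
Write each $m_l$ as the Fourier transform of a Schwartz function. Then \eqref{bilinear} becomes an absolutely convergent superposition of products of translates. The products coming from $m_0$ are wedge products of gradients of components of $\psi^\flat$ and $\overline{\psi^\flat}$, so their $L^2$ norms are $O(\cB)$. Those coming from $m_1$ and $m_2$ are bounded in $L^2$ by \eqref{offshell}.
\end{proof}

For a vector-valued function $w$ define the stress tensor
\begin{align*}
\Theta[w]_{ab}=\re\langle\partial_aw,\partial_bw\rangle-\tfrac12\delta_{ab}\big(|\nabla w|^2-k^2|w|^2\big).
\end{align*}
It transforms as a tensor under rotations of the coordinates, and
\begin{align}\label{div Theta}
(\Div\Theta[w])_b=\re\langle(\Delta+k^2)w,\partial_bw\rangle .
\end{align}

\begin{lemma}\label{balance}
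For each $j$ there are a real matrix field $Z_j$ and a real vector field $F_j$, integrable together with all their derivatives, such that
\begin{align}\label{balance law}
\Div(\Theta[v_j]-Z_j)=F_j-\re\langle Q_jf,\nabla v_j\rangle
\end{align}
and, for every $\nu$ admissible for $j$,
\begin{align*}
\|F_j\|_1\lesssim\epsilon(\cN+\cE),\qquad\|Z_j\|_{L^{4/3}\cap L^4}+\sup_t\int_{x\cdot\nu=t}|Z_j|\lesssim\epsilon\cN .
\end{align*}
\end{lemma}

\begin{proof}
Let $\|\cdot\|_{p,\nu}$ be the supremum of the $L^p$ norms over the strips $t\leq x\cdot\nu\leq t+1$. This norm is translation invariant. Interpolating between $L^2$ and $L^8$ on each strip, we get
\begin{align}\label{strip}
\|\nabla v_j\|_{8/3,\nu}\lesssim\cN^{1/2}.
\end{align}
Call $Z\in L^1$ small if $\|Z\|_{4/3}+\|Z\|_{1,\nu}\lesssim\epsilon\cN$ for all admissible $\nu$. In view of \eqref{Helmholtz} and \eqref{div Theta}, we have to decompose $\re\langle Q_j(V\psi),\partial_bv_j\rangle$ for $b=1,2$.

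The kernel $\kappa$ of $Q_j$ is a Schwartz function with $\kappa(-h)^*=\kappa(h)$. Put
\begin{align*}
p_h(x)=\langle\kappa(h)V(x)\psi(x),\partial_bv_j(x+h)\rangle .
\end{align*}
Then
\begin{align*}
\langle Q_j(V\psi),\partial_bv_j\rangle-\langle V\psi,Q_j\partial_bv_j\rangle
&=\int\big(p_h(x-h)-p_h(x)\big)\rd h\\
&=-\Div\int\!\!\int_0^1h\,p_h(x-\tau h)\rd\tau\rd h .
\end{align*}
The field under the divergence is integrable because $V\psi\in L^1$. It is small by H\"older's inequality, the bound $\|V\psi\|_{8/5}\leq\epsilon\|\psi\|_8$, and \eqref{strip}.

Let $A$ be the multiplier with symbol $\xi_b\chi_j^2Q$, so that $Q_j\partial_bv_j=\I A\psi$. Since $V$ is real and scalar,
\begin{align*}
\re\langle V\psi,Q_j\partial_bv_j\rangle=-V(1-\beta(D))\im\langle\psi,A\psi\rangle-V\beta(D)\im\langle\psi,A\psi\rangle .
\end{align*}
By Lemma \ref{null}, the first term has $L^1$ norm $O(\epsilon(\cN+\cE))$. The second occurs only in case b). It is small, because
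\begin{align*}
\|\langle\psi,A\psi\rangle\|_4+\|\langle\psi,A\psi\rangle\|_{2,\nu}\lesssim\cN
\end{align*}
by \eqref{strip}. Its Fourier transform vanishes in a fixed neighborhood of the origin, since $\supp\widehat V$ and $\supp\beta$ are separated. Hence it is the divergence of its convolution with the kernel of $\nabla\Delta^{-1}(1-\beta_0(D))$, where $\beta_0$ is a radial bump function supported in that neighborhood and equal to $1$ near the origin. This kernel is integrable.

We have shown that $\re\langle Q_j(V\psi),\nabla v_j\rangle=F+\Div Z$ with $Z$ small and $\|F\|_1\lesssim\epsilon(\cN+\cE)$. The left side has Fourier support in $|\xi|\leq k/5$. It remains to put $F_j=\varphi(D)F$ and $Z_j=\varphi(D)Z$, where $\varphi$ is a radial bump function equal to $1$ on that disk.
\end{proof}

\begin{lemma}\label{apriori}
If $\epsilon$ is sufficiently small, then every solution of \eqref{equation} satisfies
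\begin{align}\label{N bound}
\cN+\|\psi-\psi^\flat\|_2^2+\sup_{x_0\in\R^2,\ r\geq1}\frac1r\int_{|x-x_0|\leq r}|\psi|^2\lesssim\cE .
\end{align}
Moreover, for $\nu$ admissible for $j$ and $t\in\R$,
\begin{align}\label{flux}
\int_{x\cdot\nu=t}\big(|v_j|^2+|\nabla v_j|^2\big)\lesssim\epsilon(\cN+\cE)+\int_{x\cdot\nu>t}|Q_jf||\nabla v_j| .
\end{align}
\end{lemma}

\begin{proof}
1. Rotate the coordinates so that $\nu=e_1$. For fixed $x_1$, the function $v_j$ has frequencies $|\xi_2|\leq 9k/10$. By Plancherel's theorem,
\begin{align*}
\int_{x_1=t}\Theta[v_j]_{11}=\frac12\int_{x_1=t}\big(|\partial_1v_j|^2-|\partial_2v_j|^2+k^2|v_j|^2\big)\gtrsim\int_{x_1=t}\big(|v_j|^2+|\nabla v_j|^2\big).
\end{align*}
Integrating the first component of \eqref{balance law} over $x_1>t$ proves \eqref{flux}. Together with \eqref{pairing} this yields
\begin{align}\label{M bound}
\cM\lesssim\epsilon\cN+\cE .
\end{align}

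2. Fix $i,j,h$ and choose coordinates in which $e_1$ is admissible for both $i$ and $j$. Consider the vector $w=(v_i,v_j(\cdot+h))$, which has twice as many components as $\psi$. Put
\begin{align*}
\Theta=\Theta[w]=\Theta[v_i]+\Theta[v_j](\cdot+h),\qquad Z=Z_i+Z_j(\cdot+h).
\end{align*}
By Lemma \ref{balance} and \eqref{pairing},
\begin{align*}
\|\Div(\Theta-Z)\|_1\lesssim\epsilon\cN+\cE,\qquad\sup_t\int_{x_1=t}|\Theta-Z|\lesssim\cN .
\end{align*}
Lemma \ref{divcurl}, applied to the columns of $\Theta-Z$, bounds $|\int\det(\Theta-Z)|$ by the product of these two quantities. Replacing $\Theta-Z$ by $\Theta$ changes the integral by at most $C\|Z\|_{4/3}(\|\Theta\|_4+\|Z\|_4)\lesssim\epsilon\cN^2$. Hence
\begin{align}\label{det upper}
\Big|\int\det\Theta\Big|\lesssim\cN(\epsilon\cN+\cE).
\end{align}

3. We now bound the same integral from below. Let $S_{ab}=\re\langle\partial_aw,\partial_bw\rangle$, $\rho=|w|^2$ and $L=|\nabla w|^2-k^2\rho$. Since $S$ has trace $L+k^2\rho$,
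\begin{align*}
\det\Theta=\det S-\tfrac14L^2-\tfrac12k^2L\rho .
\end{align*}
We have $L=\frac12\Delta\rho-E$, where $E=\re\langle w,(\Delta+k^2)w\rangle$. By \eqref{Helmholtz} and \eqref{pairing}, $\|E\|_{L^{4/3}+L^1}\lesssim\epsilon\cN+\cE$. By Bernstein's inequality, $\rho$, $\Delta\rho$ and $L$ are $O(\cN)$ in $L^4\cap L^\infty$. Therefore
\begin{align*}
\int\det\Theta=\int\det S+\int\Big(\frac{k^2}4|\nabla\rho|^2-\frac1{16}|\Delta\rho|^2\Big)+O\big(\cN(\epsilon\cN+\cE)\big).
\end{align*}
The function $\rho=|v_i|^2+|v_j(\cdot+h)|^2$ has Fourier support in $|\xi|\leq k/5$, so the second integral on the right is at least $k^2\|\nabla\rho\|_2^2/8$. By the Cauchy--Binet formula,
\begin{align*}
\det S=\sum_{l<l'}(\nabla w_l\wedge\nabla w_{l'})^2,
\end{align*}
where $w_l$ are the real components of $w$. The choice $i=j$, $h=0$ controls the first term in $\cB$, and general $i,j,h$ control the second. From \eqref{det upper} we conclude that
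\begin{align}\label{B bound}
\cB^2\lesssim\cN(\epsilon\cN+\cE).
\end{align}

4. A nonnegative function on the line satisfies $\|\rho\|_\infty^{3/2}\leq\frac32\|\rho\|_1^{1/2}\|\rho'\|_2$, and hence $\int\rho^4\lesssim\|\rho\|_1^2\|\rho'\|_2^2$. We apply this to $|v_j|^2$ on the lines $x\cdot\nu=t$ and integrate in $t$. This gives $\|v_j\|_8^8\lesssim\cM^2\cB^2$. Combining it with \eqref{elliptic}, \eqref{M bound} and \eqref{B bound}, we obtain
\begin{align*}
\cN\lesssim\sqrt\epsilon\,\cN+\sqrt{\cN\cE}+\cE .
\end{align*}
Since $\cN$ is finite, $\cN\lesssim\cE$ for small $\epsilon$. The other two terms in \eqref{N bound} are then bounded by \eqref{elliptic} and the definition of $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Let $z=\lambda+\I\delta$ and $f_0=(H_0+V-z)\psi\in Y$. Since $H_0\psi\in L^{8/5}+L^2$ and $\psi\in L^{8/3}\cap L^2$, mollification shows that $\int\langle\psi,H_0\psi\rangle$ is real. Thus
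\begin{align}\label{dissipation}
|\delta|\,\|\psi\|_2^2\leq\|f_0\|_{8/7}\|\psi\|_8 .
\end{align}
Equation \eqref{equation} holds with $f=f_0+\I\delta\psi$, and \eqref{dissipation} gives $\cE\lesssim\|f_0\|_Y\|\psi\|_8+\|f_0\|_Y^2$. The claim follows from $\|\psi\|_8^2\lesssim\cE$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We follow Agmon's scheme \cite{Agmon}: if the resolvent bound fails, compactness produces a solution without flux at infinity, and this solution is an eigenfunction. The decay needed for the last step comes from \eqref{flux}.

Fix a compact $J\subset I$ and an open $I'$ with $J\subset I'\subset\subset I$. We can approximate $V$ in $L^2$ by real Schwartz functions. In case b) we can do so with functions that satisfy Assumption \ref{potential} b) for $I'$. We move the approximant into $W$ and then truncate $W$. After renaming, for any $\epsilon>0$ we have
\begin{align}\label{splitting}
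H=H_0+V+W+W_c,\qquad\|V\|_2+\|W\|_{L^{4/3}\cap L^2}\leq\epsilon,
\end{align}
where $V$ satisfies Assumption \ref{potential} for $I'$ and $W_c$ is bounded and supported in a disk $B$. Note that $\|W\psi\|_Y\leq\epsilon\|\psi\|_8$.

\begin{lemma}\label{decay}
Let $\re z\in J$, $|\im z|\leq1$, $\psi\in\dom H$ and $f=(H-z)\psi\in Y$. Put $\gamma=\|f\|_Y\|\psi\|_8+\|f\|_Y^2$. Then
\begin{align*}
M(r):=\frac1r\int_{r/4\leq|x|\leq2r}|\psi|^2\leq C(H,J)\big(r^{-2}\|\psi\|_8^2+\gamma\big),\qquad r\geq1 .
\end{align*}
\end{lemma}

\begin{proof}
The implicit constants below do not depend on $\epsilon$ or on the splitting \eqref{splitting}. Write $z=\lambda+\I\delta$. As in \eqref{dissipation}, $|\delta|\|\psi\|_2^2\leq\gamma$.

Let $r\geq1$ be so large that $B\subset\{|x|<r/4\}$. Let $0\leq\theta\leq1$ be a smooth function of $x/r$ that vanishes for $|x|\leq r/2$ and equals $1$ for $|x|\geq r$. Then $\phi=\theta\psi$ solves
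\begin{align*}
(H_0+V-\lambda)\phi=f_1+f_2,\qquad f_1=\theta f+\I\delta\phi-W\phi,\quad f_2=[H_0,\theta]\psi .
\end{align*}
The function $f_2$ is supported in $r/2\leq|x|\leq r$, and
\begin{align}\label{commutator}
r\|f_2\|_2^2\lesssim M(r)+\gamma .
\end{align}
This is immediate for the Dirac operators. For the Laplacian, test the equation for $\psi$ against $\zeta^2\psi$, where $\zeta$ is a bump function of $x/r$ that is supported in $r/4\leq|x|\leq2r$ and equals $1$ on $r/2\leq|x|\leq r$. The potential term is $O(\epsilon\|\zeta\psi\|_{H^1}^2)$. So $\|\nabla(\zeta\psi)\|_2^2\lesssim rM(r)+\gamma$, which gives \eqref{commutator}.

We apply Lemma \ref{apriori} to $\phi$; from now on $v_j$, $[\,\cdot\,]$, $\cN$ and $\cE$ refer to $\phi$. By \eqref{N bound},
\begin{align*}
[f_1]+\|f_1\|_{L^{8/5}+L^2}^2\lesssim\gamma+\epsilon\cE,\qquad[f_2]\lesssim\|f_2\|_2(r\cE)^{1/2}.
\end{align*}
For small $\epsilon$ these bounds and \eqref{commutator} imply
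\begin{align}\label{exterior}
\cN\lesssim\cE\lesssim M(r)+\gamma .
\end{align}
The kernel of $Q_j$ decays rapidly, so $\|Q_jf_2\|_{L^1(|x|\geq2r)}\lesssim r^{-1}\|f_2\|_2$. Also $\|\nabla v_j\|_\infty^2\lesssim\cN$. For $t\geq2r$, the bounds \eqref{flux}, \eqref{pairing} and \eqref{exterior} therefore give
\begin{align*}
\int_{x\cdot\nu=t}|v_j|^2\lesssim(\epsilon+r^{-1})M(r)+\gamma .
\end{align*}

The four unit vectors at angles $\pm\pi/4$ and $\pm3\pi/4$ from $\omega_j$ are admissible. The corresponding strips $2r\leq x\cdot\nu\leq24r$ cover the annulus $3r\leq|x|\leq24r$, on which $\phi=\psi$. In addition, $\|\phi-\phi^\flat\|_2^2\lesssim M(r)+\gamma$. Hence
\begin{align*}
M(12r)\leq C_1(\epsilon+r^{-1})M(r)+C_1\gamma .
\end{align*}
Fix $\epsilon$ and then $r_0$ so that this holds with $C_1(\epsilon+r^{-1})\leq12^{-2}$ for all $r\geq r_0$. For $r\leq12r_0$ we have $M(r)\leq C(r_0)\|\psi\|_8^2$. The lemma follows by iteration.
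\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider sequences $\psi_n\in\dom H$ and $z_n\to z_0$, with $\re z_n\in J$ and $|\im z_n|\leq1$, such that
\begin{align*}
\|\psi_n\|_8=1,\qquad f_n=(H-z_n)\psi_n\to0\quad\text{in }Y .
\end{align*}
Theorem \ref{small} and \eqref{splitting} give $1\lesssim\|f_n\|_Y+\epsilon+\|W_c\psi_n\|_Y$. So $\|\psi_n\|_{L^2(B)}$ is bounded away from zero for large $n$. By elliptic regularity $\psi_n$ is bounded in $W^{1,8/5}_{\rm loc}$. A subsequence therefore converges in $L^2_{\rm loc}$, and weakly in $L^8$, to a nonzero distributional solution of $(H-z_0)\psi=0$. By Lemma \ref{decay},
\begin{align}\label{tail}
\int_{r/4\leq|x|\leq2r}|\psi|^2\leq Cr^{-1},\qquad r\geq1 .
\end{align}
Thus $\psi\in L^2\cap L^8$ and $H_0\psi\in L^2+L^{8/5}\subset H^{-1/2}$. It follows that $\psi\in\dom H$, and $z_0$ is an eigenvalue. In particular $z_0$ is real and lies in $J$.

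If \eqref{LAP} failed, such sequences would exist. This proves b). If a) failed, we could take the $\psi_n$ to be pairwise orthogonal eigenfunctions. Then $f_n=0$, so \eqref{tail} holds uniformly for the $\psi_n$. The subsequence would converge in $L^2$ to a nonzero limit, which contradicts orthogonality.

By a), b) and \cite[Thm. XIII.19]{RS}, the singular part of $H$ in $I$ is carried by a discrete subset of $I$. Since $I\subset\sigma_{\rm ess}(H)$, this proves c).
\end{proof}

\section{Further results}

\subsection{Complex potentials}

For $\cD_0$ and $\cD_1$ in the plane, the main theorem of \cite{Cuenin} gives the conclusion below when the whole potential is in $L^{3/2}\cap L^2$. We ask less of the electrostatic part and more of the remainder.

\begin{theorem}
Suppose that Assumptions \ref{unperturbed} and \ref{potential} hold, and let $W\in L^{4/3}\cap L^2$ be any complex matrix potential. For every compact $K\subset\rho(H_0)\cup I$,
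\begin{align*}
\sum_{z\in\sigma_{\rm d}(H_0+V+W)\cap K}\dist(z,\sigma(H_0))<\infty,
\end{align*}
where the discrete eigenvalues are repeated according to algebraic multiplicity.
\end{theorem}

\begin{proof}
Since the spectrum in $\rho(H_0)$ is discrete, it suffices to work near a point of $I$. Let $\Omega$ be a small open upper or lower half-disk centered there. The splitting \eqref{splitting} is still available. Put $H_1=H_0+V+W$, with the small $V$ and $W$ of that splitting. By Theorem \ref{small}, $\Omega\subset\rho(H_1)$ and $(H_1-z)^{-1}:L^2(B)\to L^8$ is bounded uniformly in $z\in\Omega$.

By elliptic regularity, $\mathbf 1_B(H_1-z)^{-1}\mathbf 1_B$ is uniformly bounded from $L^2$ into $W^{1,8/5}(B)\subset H^{3/4}(B)$. The embedding $H^{3/4}(B)\subset L^2(B)$ has singular values $O(n^{-3/8})$, so it belongs to the Schatten class $\mathfrak S^3$. Hence
\begin{align*}
h(z)=\Det_3\big(1+W_c(H_1-z)^{-1}\mathbf 1_B\big)
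\end{align*}
is bounded and analytic in $\Omega$ \cite[Thm. 9.2]{Simon}. Its zeros are the eigenvalues of $H_1+W_c$, with multiplicities \cite{GLMZ}. In particular $h\not\equiv0$. A conformal map of $\Omega$ onto the unit disk extends conformally across the open diameter. Blaschke's condition therefore gives $\sum|\im z|<\infty$ for the zeros near the center.
\end{proof}

\subsection{Optimality of the exponents}

\begin{theorem}\label{optimal}
a) There is a smooth real $V\in\bigcap_{2<q\leq\infty}L^q(\R^2)$ such that \eqref{LAP} fails for $H=\cD_0+V$ on every interval $J$ of positive length. For given $q>2$, its $L^q$ norm can be made arbitrarily small.

b) Let $6\leq p<8$ and $\epsilon>0$. There is no constant $C$ such that
\begin{align*}
\|\psi\|_p\leq C\|(\cD_0+V-1)\psi\|_{L^{p'}\cap L^{8/5}}
\end{align*}
for all $\psi\in C_0^\infty$ and all real $V\in C_0^\infty$ with $\|V\|_2\leq\epsilon$.
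\end{theorem}

\begin{proof}
a) We use circular waveguides. Let $R\in\mathbb N+\frac12$ be large and let $(r,\vartheta)$ be polar coordinates. For real functions $a(r)>0$ and $\alpha(r)$, the spinor
\begin{align*}
\psi=r^{-1/2}a\,\big(\e^{\I(R-1/2)\vartheta}\cos\alpha,\ \I\,\e^{\I(R+1/2)\vartheta}\sin\alpha\big)
\end{align*}
solves $(\cD_0+V-1)\psi=0$ provided that
\begin{align*}
\frac{a'}a=\frac Rr\cos2\alpha,\qquad V=1-\alpha'-\frac Rr\sin2\alpha .
\end{align*}
Take $w=R^{1/3}$ and $a=\exp(-(r-R)^2/(2w^2))$. On $|r-R|\leq3w\log w$ these equations define $\alpha$ close to $\pi/4$ and $V=O(w^{-2}\log^2w)$. Cut off $\psi$ smoothly in $w\log w\leq|r-R|\leq2w\log w$, and cut off $V$ outside the support of $\psi$. We obtain $\psi_R,V_R\in C_0^\infty$ with
\begin{align*}
\frac{\|(\cD_0+V_R-1)\psi_R\|_Y}{\|\psi_R\|_8}\to0,\qquad\|V_R\|_q\lesssim R^{(4/q-2)/3}\log^3R .
\end{align*}
Scaling and the identity $\sigma_3\cD_0\sigma_3=-\cD_0$ give such pairs at any nonzero energy. Let $(\lambda_n)$ be a dense sequence of nonzero energies, and let $V$ be the sum of the corresponding potentials. If the radii grow fast enough, the supports are disjoint and $V$ has the required norms. If \eqref{LAP} held on $J$, then letting $z\to\lambda_n\in J$ would give $\|\psi\|_8\leq C\|(H-\lambda_n)\psi\|_Y$ for all $\psi\in C_0^\infty$. This is false for large $n$.

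b) We use a straight waveguide. For functions $a,\alpha$ of $x_2$, the spinor $\psi=\e^{\I x_1}a(\cos\alpha,\sin\alpha)$ solves the same equation if $a'/a=-\cos2\alpha$ and $V=1+\alpha'-\sin2\alpha$. Take $a=\exp(-x_2^2/(2w^2))$ and cut off in $x_2$ as before. Also cut off $\psi$, and then $V$, at $|x_1|\approx\ell=w^{3-\tau}$, where $\tau>0$ is small. As $w\to\infty$ we have $\|V\|_2^2\lesssim w^{-\tau}\log^5w\to0$, while
\begin{align*}
\frac{\|\psi\|_p}{\|(\cD_0+V-1)\psi\|_{L^{p'}\cap L^{8/5}}}\gtrsim\ell(\ell w)^{2/p-1}=w^{(8-2\tau)/p-1}\to\infty .
\end{align*}
This proves b).
\end{proof}

\subsection{Embedded eigenvalues of fractional Schr\"odinger operators}

We place a source on a sphere whose radius is chosen so that it does not radiate. Nonradiating sources were used by McIver \cite{McIver} to construct trapped water waves. For integer powers of the Laplacian, examples with compact support are already known; see \cite{FSWY}.

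\begin{proof}[Proof of Theorem \ref{fractional}]
Let $T(\xi)=\lambda$ for $|\xi|=k$, and put
\begin{align*}
Q(\xi)=\frac{|\xi|^2-k^2}{T(\xi)-\lambda}.
\end{align*}
This function is radial, continuous and polynomially bounded. As a function of $|\xi|^2$, $T$ is strictly concave for $s<2$ and strictly convex for $s>2$. So $Q$ is strictly increasing in $|\xi|$ in the first case and strictly decreasing in the second.

Let $B$ be the ball centered at the origin whose first Dirichlet eigenvalue is $k^2$. Let $g\in H^1(\R^d)$ be the eigenfunction, extended by zero. We normalize it so that $(-\Delta-k^2)g=\mu$, the uniform probability measure on $\partial B$. The real radial distribution $u=Q(D)g$ has Fourier transform $\widehat\mu/(T-\lambda)$. We claim that near $\partial B$ it is a function that has the sign of $2-s$ and is bounded away from zero.

Suppose first that $s>1$. The mean of $\e^{\I x\cdot\xi}$ over the sphere $|\xi|=t$ is $O(\langle t|x|\rangle^{-(d-1)/2})$, and $\widehat\mu(\xi)=O(\langle\xi\rangle^{-(d-1)/2})$. The radial inversion integral for $u$ therefore converges absolutely and locally uniformly for $x\neq0$. So $u$ is continuous near $\partial B$, and its value on $\partial B$ is a positive multiple of
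\begin{align*}
\int\frac{|\widehat\mu|^2}{T-\lambda}\rd\xi=\int Q(\xi)(|\xi|^2-k^2)|\widehat g|^2\rd\xi=\int\big(Q(\xi)-Q(ke_1)\big)(|\xi|^2-k^2)|\widehat g|^2\rd\xi .
\end{align*}
In the last step we used $\|\nabla g\|_2=k\|g\|_2$. The claim follows from the strict monotonicity of $Q$.

Now let $s\leq1$, and let $\chi$ be a radial bump function equal to $1$ for $|\xi|\leq2k$. Then $\chi(D)u$ is bounded, and $(1-\chi)/(T-\lambda)$ differs from $\langle\xi\rangle^{-s}$ by a smooth symbol of order $-2s$. The kernel $G$ of $\langle D\rangle^{-s}$ is positive. Near the origin it is comparable to $|x|^{s-d}$, or to $\log(1/|x|)$ if $s=d=1$. The kernel of the difference is $o(G)$ at the origin and bounded elsewhere \cite[Prop. VI.4.1]{Stein}. Hence $u\geq\frac12G*\mu-C$. The function $G*\mu$ is lower semicontinuous, and it equals $+\infty$ on $\partial B$ because $s\leq1$. This proves the claim.

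Finally, let $\varphi\geq0$ be a radial mollifier with sufficiently small support. Then $u*\varphi=Q(D)(g*\varphi)$ belongs to every Sobolev space $H^m$, and it has the sign of $2-s$ in a neighborhood of $\supp(\mu*\varphi)$. Define $V=-(\mu*\varphi)/(u*\varphi)$ in that neighborhood and $V=0$ elsewhere. Then $V\in C_0^\infty$ is real and radial, $V\leq0$ if $s<2$, and $(T(D)+V-\lambda)(u*\varphi)=0$.
\end{proof}

\appendix

\section{The perturbed operators}

Let $U\in L^2(\R^2)$ be a matrix potential. Since $H^{1/2}\subset L^4$, multiplication by $U$ is compact from $H^{1/2}$ to $H^{-1/2}$. We define $H_0+U$ on
\begin{align*}
\{\psi\in H^{1/2}:H_0\psi+U\psi\in L^2\}.
\end{align*}
For the Laplacian this domain is $H^2$. By the standard theory of relatively form compact perturbations (see e.g.\ \cite{GLMZ}), the operator is closed and its spectrum in $\rho(H_0)$ is discrete. If $U$ is Hermitian, it is selfadjoint with essential spectrum $\sigma(H_0)$.

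The domain is contained in $L^8$. Indeed, write $U=U_1+U_2$ with $U_1$ bounded and $\|U_2\|_2$ small, and let $R_0=(H_0-\I)^{-1}$. If $\psi$ is in the domain, then $\psi\in L^4$ and
\begin{align*}
(1+R_0U_2)\psi\in H^1\subset L^4\cap L^8 .
\end{align*}
The kernel of $R_0$ is $O(|x-y|^{-1})$. By the Hardy--Littlewood--Sobolev inequality, $R_0U_2$ has norm less than one on both $L^4$ and $L^8$. The Neumann series gives $\psi\in L^8$.

\section{A div-curl lemma}

The following is the integration by parts that underlies the interaction Morawetz inequality \cite{PV,CGT}.

\begin{lemma}\label{divcurl}
Let $X,X'$ be real vector fields on $\R^2$ that are integrable together with all their derivatives. Then
\begin{align*}
\Big|\int X\wedge X'\Big|\leq\|\Div X\|_1\sup_t\int_{x_1=t}|X_1'|+\|\Div X'\|_1\sup_t\int_{x_1=t}|X_1| .
\end{align*}
\end{lemma}

\begin{proof}
The function $\Phi(t)=\iint_{y<y'}X_1(t,y)X_1'(t,y')\rd y\rd y'$ tends to zero as $t\to\pm\infty$. Substituting $\partial_1X_1=\Div X-\partial_2X_2$, and likewise for $X'$, we get
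\begin{align*}
\frac{\rd\Phi}{\rd t}=\int_{x_1=t}X\wedge X'+\iint_{y<y'}\big(\Div X(t,y)\,X_1'(t,y')+X_1(t,y)\Div X'(t,y')\big)\rd y\rd y' .
\end{align*}
Integration over $t$ proves the lemma.
\end{proof}

\end{document}
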